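\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\ptl}{\partial}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Der}{\mathrm{Der}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\stm}[2]{\par\noindent{\bf #1}. {\it #2}\par}
\newcommand{\pf}{\par\noindent{\it Proof}. }
\newcommand{\claim}[1]{\par{\bf Claim #1}. }
\newcommand{\qed}{\hfill$\square$\par}
\begin{document}

\begin{center}
{\large\bf Derivations and structure of the Lie algebras of Jacobi brackets}\footnote{AMS Subject Classification: 17B40, 17B63, 17B65, 17B66}
\end{center}
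\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.} Let $A$ be a simple Jacobi algebra, for instance a simple Poisson algebra. We prove that $[A,A]$ modulo its center is a simple Lie algebra, and that all its isomorphisms and derivations come from the commutative algebra $A$. No grading or finiteness condition is needed. The characteristic of the field is arbitrary except for 2 and 3, where the result is false. As an application, Su's description of the derivations and isomorphism classes of the Lie algebras of Xu type is extended from rank four to every even rank, under weaker hypotheses.\par}

\section{Introduction}

Su [S1] found the derivations and the isomorphism classes of a family of simple Lie algebras constructed by Xu [X] as generalizations of the Block algebras. The same problems have been solved for Xu's other family [SZ], for a further generalization in rank four [S3], for nongraded Hamiltonian algebras [S2], and recently for the Hamiltonian algebras on a torus [BRT]. Each solution uses special features of its family, such as gradings or locally finite elements.

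All these algebras arise from Jacobi brackets. We show here that the two problems have a uniform answer for every simple Jacobi algebra.

Throughout, $\F$ is a field of characteristic different from 2 and 3, and all algebras and linear maps are over $\F$. Let $A\ne0$ be a commutative associative algebra with 1. It is a {\it Jacobi algebra} if it carries a Lie bracket such that
\begin{equation}\label{jac}
[f,ag]=a[f,g]+X_f(a)g\quad\mbox{for}\quad a,f,g\in A,
\end{equation}
where each $X_f$ is a derivation of the associative algebra $A$. Put $E=X_1$ and $\{a,b\}=X_a(b)-aE(b)$. Then $\{\cdot,\cdot\}$ is a skew-symmetric biderivation, and
\begin{equation}\label{br}
[f,g]=\{f,g\}+fE(g)-gE(f),\qquad X_{[f,g]}=[X_f,X_g].
\end{equation}
Poisson algebras are the case $E=0$. A {\it Jacobi ideal} is an associative ideal stable under all $X_f$. We call $A$
\begin{itemize}
\item {\it simple} if the bracket is nonzero and $0,A$ are the only Jacobi ideals;
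\item {\it nonsingular} if the elements $\{a,b\}$ generate the unit ideal;
\item {\it of Witt type} if $\{\cdot,\cdot\}=0$ and $E(A)$ generates the unit ideal.
\end{itemize}
As we shall see in Section 2, a simple Jacobi algebra is nonsingular or of Witt type, and in both cases the kernel of $f\mapsto X_f$ is the center $Z$ of the Lie algebra $A$. Set
$$L=[A,A],\qquad \g=\g(A)=\{X_f\,|\,f\in L\}\cong L/(L\cap Z).$$

A {\it Jacobi isomorphism} $A\to A'$ is a Lie algebra isomorphism of the form $\psi(f)=u\,\theta(f)$, where $\theta$ is an isomorphism of associative algebras and $u$ is a unit of $A'$. By (\ref{jac}) it satisfies $X'_{\psi(f)}=\theta X_f\theta^{-1}$, and so it induces an isomorphism $\g(A)\to\g(A')$. A {\it Jacobi derivation} is a derivation of the Lie algebra $A$ of the form $f\mapsto\delta(f)+cf$, where $\delta$ is a derivation of the associative algebra and $c\in A$.

\stm{Theorem 1.1}{Let each of the Jacobi algebras $A,A'$ be nonsingular or of Witt type; for example, let them be simple.

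{\rm(1)} Every Lie algebra isomorphism $\g(A)\to\g(A')$ is induced by a unique Jacobi isomorphism $A\to A'$.

{\rm(2)} Every derivation of $\g(A)$ is induced by a unique Jacobi derivation of $A$.

{\rm(3)} If $A$ is simple, then $\g(A)$ is a simple Lie algebra.}

The algebra $A$ may have infinite rank or nilpotent elements, and it need not have any proper ideal of finite codimension. Remark 3.1 shows that characteristics 2 and 3 must be excluded. For Poisson algebras $u=\psi(1)$ is central. Thus (1) and (2) are the Poisson analogues of Herstein's problems on Lie maps of simple rings, for which see [B].

The closest general results known to us are the following. Skryabin [Sk1] proved an isomorphism theorem for Lie algebras of derivations that are modules over the commutative ring. The Witt type is of this kind, so that case is not new (see [J] for its simplicity); we include its short proof for completeness. For Lie algebras of Cartan type see also [Sk2, Sk3]. Grabowski [G] proved that the Lie algebra of a Jacobi structure with nowhere vanishing anchor on a smooth, real-analytic or Stein manifold determines the manifold. He recovers points from subalgebras of finite codimension, and remarks that no analogue of Skryabin's algebraic method was known for Hamiltonian vector fields. Part (3) was proved for Poisson algebras of characteristic 0 by Alahmadi and Alsulami [AA].

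Our proof starts from a quadratic identity among the operators $\ad_f$. It is built from finite differences, like the differentiators of Billig and Futorny [BF], and we use it in the manner of a functional identity [B]. The relation $X_{a^2f}-2aX_{af}+a^2X_f=0$, which we carry across the isomorphism in Claim 5 below, also plays a central role in [G].

We now define the algebras to which the theorem will be applied. Suppose that $\F$ has characteristic 0. Let $V=\F^{2n}$, with standard basis $1_{[1]},\dots,1_{[2n]}$, and put
$$\rho_i=1_{[2i-1]},\qquad\sigma_i=\rho_i-\rho_n\quad\mbox{for}\quad i=1,\dots,n.$$
Take an additive subgroup $\G$ and a subspace $W$ of $V$ such that
\begin{equation}\label{hyp}
\G\mbox{ spans }V\quad\mbox{and}\quad\sigma_1,\dots,\sigma_n\in\G.
\end{equation}
Let $\PP$ be the tensor product of the group algebra of $V$, with basis $x^\alpha$, and the symmetric algebra $\Sym(V)$, with generators $t_v$ linear in $v$. Define derivations of $\PP$ by $\ptl_p(x^\alpha)=\alpha_px^\alpha$ and $\ptl_p(t_v)=v_p$. Since $x^{\rho_i}$ is killed by $\ptl_p$ for $p\ne2i-1$, the formula
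$$\{f,g\}_\PP=\sum_{i=1}^nx^{\rho_i}(\ptl_{2i-1}f\,\ptl_{2i}g-\ptl_{2i}f\,\ptl_{2i-1}g)$$
is a Poisson bracket. The subalgebra $A(\G,W)=\bigoplus_{\alpha\in\G}x^\alpha\,\Sym(W)$ is a Jacobi algebra under
\begin{equation}\label{xu}
\begin{split}
[f,g]&=x^{\rho_n}\{x^{-\rho_n}f,x^{-\rho_n}g\}_\PP\\
&=\sum_{i=1}^nx^{\sigma_i}(\ptl_{2i-1}f\,\ptl_{2i}g-\ptl_{2i}f\,\ptl_{2i-1}g)-f\,\ptl_{2n}g+g\,\ptl_{2n}f.
\end{split}
\end{equation}
We call $\B=\B(\G,W)=\g(A(\G,W))$ a {\it Lie algebra of Xu type of rank $2n$}.

After changing the signs of the last two coordinates, the algebras of [S1] are those in which $n=2$, $W$ is spanned by coordinate vectors, and $\G$ meets every coordinate axis nontrivially and meets two further prescribed lines. When $\rho_n\in\G$ the bracket comes from a Poisson bracket on $A(\G,W)$ itself, and this case overlaps with [S2].

Section 2 contains lemmas on differential operators, and Theorem 1.1 is proved in Section 3. Sections 4 and 5 give the derivations, the isomorphisms and the structure space of the algebras $\B$. These results, Theorems 4.1, 5.1 and 5.2, extend Theorems 2.1, 3.2 and 3.3 of [S1].

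\section{Differential operators on $A$}

A {\it form of degree $n$} on $A$ is a map $P(a)=\tilde P(a,\dots,a)$, where $\tilde P:A^n\to A$ is symmetric and is a derivation in each argument. Only degrees $n\le4$ will occur. Then $n!\ne0$ in $\F$, so identities between forms can be polarized. Forms extend to the module $\Omega_A$ of K\"ahler differentials and to localizations. Derivations are the forms of degree 1. We write the pointwise product of forms with a dot.

Let $D:A\to M$ be a differential operator of order at most $n\le4$ with values in an $A$-module. Its {\it symbol} $s_n(D)$ is defined by
\begin{equation}\label{sym}
\sum_{i=0}^n(-1)^i\binom ni a^iD(a^{n-i}f)=n!\,f\,s_n(D)(a).
\end{equation}
The symbol vanishes exactly when $D$ has order less than $n$, and symbols multiply under composition. For example, $f\mapsto X_f(b)$ has the symbol $a\mapsto\{a,b\}$.

\stm{Lemma 2.1}{{\rm(1)} Let $\langle\cdot,\cdot\rangle:V_1\times V_2\to A$ be a bilinear map of vector spaces whose values generate the unit ideal. Let $P$ be a homogeneous polynomial map of degree at most $4$ from $V_1$ to an $A$-module. If, for all $v,w$, some power of $\langle v,w\rangle$ kills $P(v)$, then $P=0$.

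{\rm(2)} Let $\ell_i$ be a family of derivations of $A$ such that the minors $\ell_i(a)\ell_j(b)-\ell_i(b)\ell_j(a)$ generate the unit ideal. Let $P_i$ be forms of degree $n\in\{1,2\}$ with $P_i\cdot\ell_j=P_j\cdot\ell_i$ for all $i,j$. Then there is a unique form $m$ of degree $n-1$ with $P_i=m\cdot\ell_i$ for all $i$.}

\pf (1) Localize at a maximal ideal and choose $v_0,w_0$ with $\langle v_0,w_0\rangle$ invertible. Then $P(v_0)=0$, so $P(v+tv_0)$ has degree at most 3 in $t$. It vanishes for all $t\in\F$ with at most one exception, because $\langle v+tv_0,w_0\rangle$ is a unit for these $t$. Since $|\F|\ge5$, we get $P(v)=0$.

(2) Uniqueness follows from (1), also after localization. Hence local solutions glue, and we may assume that one minor is invertible. Choose $\omega,\omega'\in\Omega_A$ dual to the corresponding $\ell_i,\ell_j$. If $\ell_i(\eta)=0$, then $P_i(\eta+t\omega')(\ell_j(\eta)+t)=0$ as a polynomial in $t$, so $P_i(\eta)=0$. For arbitrary $\eta$ we therefore have
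$$P_i(\eta)=P_i(\eta)-P_i(\eta-\ell_i(\eta)\omega)=m(\eta)\ell_i(\eta)$$
with a form $m$. For any $k$ it follows that $(P_k-m\cdot\ell_k)\cdot\ell_i=0$, and (1) applies.\qed

Substituting $X_a=aE+\{a,\cdot\}$ into (\ref{br}) gives
\begin{equation}\label{lie}
[X_f,E]=-X_{E(f)},\qquad X_f\{a,b\}-\{X_fa,b\}-\{a,X_fb\}=-E(f)\{a,b\}.
\end{equation}
So the $\{a,b\}$ generate a Jacobi ideal. If it is zero, then $X_f=fE$, and $E(A)$ generates a Jacobi ideal. Thus a simple algebra is nonsingular or of Witt type. Suppose $X_f=0$. In the nonsingular case (\ref{lie}) gives $E(f)=0$, so $\ad_f=X_f-E(f)=0$. In the Witt case $f=0$. This proves the assertions made in Section 1.

Regard elements of $A$ as multiplication operators, and define
$$R_a(f)=\{f,a\}+fE(a)=X_f(a),\qquad S_a(f)=\{f,a\}+2fE(a).$$
Both operators commute with $a$. From (\ref{jac}) and (\ref{br}) we obtain
\begin{gather}
\ad_{af}=a\,\ad_f-fR_a=\ad_f\,a-S_af\quad\mbox{(as operators)},\label{ad}\\
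S_a(f)=[f,a]-[af,1],\quad 2[f,g]=S_g(f)-S_f(g),\quad\{f,a\}=S_a(f)-fS_a(1).\label{S}
\end{gather}
In particular $L$ is the sum of the subspaces $S_a(A)$, and $S_a(A)$ is stable under multiplication by $a$.

Put $\D_a=a\otimes1-1\otimes a$, and let $I$ be the ideal of $A\otimes A$ generated by all $\D_a$. Define a linear map $T$ on $A\otimes A$ by $T(f\otimes g)=\ad_f\ad_g$. Applying (\ref{ad}) twice, we find
\begin{equation}\label{T}
T(\D_a(f\otimes g))=\ad_f\,gR_a-S_af\,\ad_g,\qquad T(\D_a^2(f\otimes g))=-2S_a\,fg\,R_a.
\end{equation}
The last operator depends only on the product $fg$. By polarization, $I^3$ is spanned by the elements $\D_a^3(f\otimes g)$. Hence we have the basic identity
\begin{equation}\label{key}
T(I^3)=0.
\end{equation}
Let $\U_n$ be the span of the products $\ad_{h_1}\cdots\ad_{h_m}$ with $1\le m\le n$ and $h_i\in L$. These operators act on $\g$.

\stm{Lemma 2.2}{Let $A$ be nonsingular.

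{\rm(1)} A differential operator $D:A\to M$ of order at most $4$ that vanishes on $L$ is zero.

{\rm(2)} A differential operator $D:A\to A$ of order at most $3$ with $D(L)\subset Z$ is zero. In particular, $\U_3$ acts faithfully on $\g$.

{\rm(3)} Let $p:A\to K$ be a homomorphism to a field with $p\{b,c\}\ne0$. Then the functionals $X\mapsto p(Xb)$ and $X\mapsto p(Xc)$ on $\g$ are linearly independent over $K$. Consequently the minors of the family $\g$ generate the unit ideal.

{\rm(4)} $A\otimes A=L\otimes L+I^3$. In particular, $\ad_f\ad_g\in\U_2$ for all $f,g\in A$.}

\pf (1) Let $D$ have order at most $n$. Taking $f\in S_a(A)$ in (\ref{sym}) shows that $S_a(A)$ kills $s_n(D)(a)$. By (\ref{S}), so does every $\{b,a\}$. Thus $s_n(D)=0$ by Lemma 2.1(1), and we descend on $n$.

(2) By (1), $X_{Df}(b)=0$ for all $f,b\in A$. The symbol of this operator in $f$ is $\{a,b\}s_n(D)(a)$, and we conclude as in (1).

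(3) Suppose $k\,p(X_fb)+k'p(X_fc)=0$ for all $f\in L$. By (1) this holds for all $f\in A$, so $k\,p\{a,b\}+k'p\{a,c\}=0$ for all $a$. Now take $a=b$ and $a=c$.

(4) It suffices to show that $(L\otimes L)\cap I^k$ maps onto the $A$-module $I^k/I^{k+1}$ for $k=0,1,2$. The image contains $fg\D_a^k$ for all $f,g\in S_a(A)$. For the derivation $Y=\{\cdot,a\}$ we have
\begin{gather*}
Y(b)Y(c)=S_a(b)S_a(c)-S_a(1)S_a(bc),\\
2eY(b)Y(c)=Y(eb)Y(c)+Y(b)Y(ec)-Y(e)Y(bc).
\end{gather*}
So the image contains the submodule generated by all $\{b,a\}^2\D_a^k$. By Lemma 2.1(1), applied to the quotient module, this submodule contains all $\D_a^k$. These generate $I^k/I^{k+1}$.\qed

\stm{Lemma 2.3}{Let $A$ be nonsingular.

{\rm(1)} An associative ideal stable under $\g$ is a Jacobi ideal.

{\rm(2)} A unital algebra endomorphism $\zeta$ of $A$ that commutes with $\g$ is the identity.

{\rm(3)} Let $[\cdot,\cdot]'$ be a second nonsingular Jacobi bracket on $A$ with $\g'=\g$. Then there is a unit $u$ such that $[uf,ug]'=u[f,g]$ for all $f,g$.}

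\pf (1) For $b$ in the ideal $J$, apply Lemma 2.2(1) to the operator $f\mapsto X_f(b)+J$.

(2) Choose $\sum f_i\otimes g_i\in L\otimes L$ congruent to $\D_a^2(c\otimes1)$ modulo $I^3$. Taking symbols in (\ref{T}) and (\ref{key}) gives $\sum X_{f_i}(b)X_{g_i}(b)=-2c\{a,b\}^2$ for all $b$. Applying $\zeta$, we get $\zeta(c)\zeta(\{a,b\})^2=c\{a,\zeta b\}^2$. Comparison with the case $c=1$ gives $(\zeta(c)-c)\zeta(\{a,b\})^2=0$. Hence $\zeta(c)=c$.

(3) Put $\Lambda_f(b,c)=X_f\{b,c\}'-\{X_fb,c\}'-\{b,X_fc\}'$. Choose a relation $\sum w_i\{b_i,c_i\}'=1$, and let $\kappa(f)=\sum w_i\Lambda_f(b_i,c_i)$. For $f\in L$ we have $X_f=X'_{f'}$ for some $f'$. So (\ref{lie}) gives $\kappa(f)=-E'(f')$ and
\begin{equation}\label{conf}
\Lambda_f(b,c)=\kappa(f)\{b,c\}',\qquad[X_f,E']=X'_{\kappa(f)}.
\end{equation}
By Lemma 2.2(1), these identities hold for all $f\in A$. The second-order symbol in $f$ of the first one is
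$$\{a,c\}\{a,b\}'-\{a,b\}\{a,c\}'=s_2(\kappa)(a)\{b,c\}'.$$
Taking $b=a$ and using Lemma 2.1(1), we get $s_2(\kappa)=0$. Now Lemma 2.1(2), with $\ell_b=\{\cdot,b\}'$ and $P_b=\{\cdot,b\}$, gives $\{\cdot,\cdot\}=u\{\cdot,\cdot\}'$. Here $u$ is a unit because $A$ is nonsingular.

Replace $[f,g]'$ by $u^{-1}[uf,ug]'$. This does not change $\g'$, and it makes the two biderivations equal. Then $\kappa=-E$ by (\ref{lie}). For $Y=E'-E$, equations (\ref{lie}) and (\ref{conf}) give $[X_f,Y]=-E(f)Y$. Taking the second-order symbol in $f$, we obtain $Y(a)\{a,b\}=0$. So $Y=0$, and the brackets coincide.\qed

\stm{Lemma 2.4}{If $A$ is of Witt type, then $L=A\cong\g$, and
$$\U_2=A+AE+AE^2,\qquad A=\{D\in\U_2\,|\,D\,\U_2\subset\U_2\}.$$}

\pf Here $R_a=E(a)$ and $S_a=2E(a)$, so $L=A$. By (\ref{T}), $\U_2$ contains $fE(a)^2$ for all $f,a$, and hence contains $A$. Modulo $A$ it contains $fE(a)E$, and hence it contains $AE$. Finally $\ad_f\ad_1=fE^2-E(f)E$. This proves the formula for $\U_2$.

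If $D=c_2E^2+c_1E+c_0$ and $DE^2\in\U_2$, then the symbols of orders 4 and 3 give $c_2=0$ and $c_1=0$. The other inclusion is clear.\qed

\section{Isomorphisms and derivations of $\g(A)$}

\noindent{\it Proof of Theorem 1.1}(1). Let $\phi:\g\to\g'$ be an isomorphism. Primes mark the objects attached to $A'$.

Suppose first that both algebras are of Witt type, and regard $\phi$ as a map $A\to A'$. By Lemma 2.4, conjugation by $\phi$ restricts to an algebra isomorphism $\theta:A\to A'$. Then $\phi(f)=\phi(1)\theta(f)$, and $\phi(1)$ is a unit because $\phi$ is onto. Uniqueness is clear.

In the remaining cases we may assume that $A'$ is nonsingular. By Lemmas 2.2(2) and 2.4, conjugation by $\phi$ identifies $\U_n$ with $\U'_n$ for $n\le3$. For $D\in\U_n$, let $s'_n(D)$ be the symbol of the corresponding operator on $A'$. For $h\in L$ put $\xi(h)=\phi(X_h)=s'_1(\ad_h)$. We proceed by five claims.

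\claim{1} The map $\xi$ extends to a linear map $\xi:A\to\Der A'$ such that
\begin{equation}\label{xi}
s'_2(\ad_f\ad_g)=\xi(f)\cdot\xi(g),\qquad[\xi(h),\xi(f)]=\xi([h,f])\quad\mbox{for}\quad f,g\in A,\ h\in L.
\end{equation}

If $A$ is of Witt type there is nothing to prove. Otherwise fix $f\in A$ and put $P_g=s'_2(\ad_f\ad_g)$, which is defined by Lemma 2.2(4). For $g,h\in L$ we have $\ad_f\ad_g\ad_h-\ad_f\ad_h\ad_g\in\U_2$. Taking $s'_3$ gives $P_g\cdot\xi(h)=P_h\cdot\xi(g)$. By Lemmas 2.1(2) and 2.2(3), there is a unique derivation $\xi(f)$ with $P_g=\xi(f)\cdot\xi(g)$ for all $g\in L$. It is linear in $f$ and agrees with the given one for $f\in L$.

Now let $g\in A$ and $h\in L$. Write $\ad_g\ad_h=\sum\ad_{g_i}\ad_{h_i}$ with $g_i,h_i\in L$. Then
$$P_g\cdot\xi(h)=s'_3(\ad_f\ad_g\ad_h)=\sum\xi(f)\cdot\xi(g_i)\cdot\xi(h_i)=\xi(f)\cdot\xi(g)\cdot\xi(h).$$
Canceling $\xi(h)$ by Lemma 2.1(1) gives the first formula.

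For $g,h\in L$, the form $s'_2([\ad_h,\ad_f\ad_g])$ is the Lie derivative of $\xi(f)\cdot\xi(g)$ along $\xi(h)$. Expanding the commutator gives $([\xi(h),\xi(f)]-\xi([h,f]))\cdot\xi(g)=0$. Canceling $\xi(g)$ proves Claim 1.

For $b,c\in A'$ define $\beta_{b,c}:A\otimes A\to A'$ by $\beta_{b,c}(f\otimes g)=\xi(f)(b)\,\xi(g)(c)$. From (\ref{key}) and (\ref{xi}) we obtain
\begin{equation}\label{Q}
\beta_{b,b}(I^3)=0\quad\mbox{for all}\quad b\in A'.
\end{equation}

\claim{2} Let $p':A'\to K$ be a homomorphism to a field, and put $\lambda_b(f)=p'(\xi(f)(b))$. There is a homomorphism $p:A\to K$ such that, for every $b$,
$$\lambda_b=\lambda_b(1)\,p+v_b,$$
where $v_b:A\to K$ is a derivation with respect to $p$. Not all $v_b$ are zero. Moreover, $A$ is nonsingular.

Extend the $\lambda_b$ linearly to $K\otimes A$. Fix $\lambda=\lambda_b\ne0$, and let $C$ be the quotient of $K\otimes A$ by the largest ideal contained in $\ker\lambda$. The pairing $\lambda(fg)$ on $C$ is nondegenerate, and hence so is its tensor square. Thus (\ref{Q}) gives
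$$c^3\otimes1-3c^2\otimes c+3c\otimes c^2-1\otimes c^3=0\quad\mbox{in}\quad C\otimes_KC$$
for every $c\in C$. Since $3\ne0$, the elements $1,c,c^2$ are linearly dependent. After subtracting a scalar from $c$ we have $c^2=r\in K$, and the relation becomes $4r\D_c=0$. Hence every element of $C$ is a scalar plus an element of square zero. By polarization, $C$ is the sum of $K$ and an ideal of square zero. So $\lambda_b$ vanishes on $\mathfrak n^2$ for some ideal $\mathfrak n$ of codimension 1 in $K\otimes A$.

This ideal does not depend on $b$. Indeed, if nonzero $\lambda_b,\lambda_c$ gave different ideals, then the annihilator of $\lambda_{b+c}=\lambda_b+\lambda_c$ would lie in both of them. It could then contain no square of a maximal ideal. We define $p$ by $\mathfrak n$ and obtain the stated form of $\lambda_b$. If all $v_b$ were zero, the $\lambda_b$ would be proportional, contrary to Lemma 2.2(3) for $A'$.

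For $e\in A$ and $\tau\in A\otimes A$ write $e\tau=(e\otimes1)\tau$. A product of three elements of $\mathfrak n\otimes1+1\otimes\mathfrak n$ has a factor from $\mathfrak n^2$ on one side of each term. Since $\D_a=\D_{a-p(a)}$, we get
\begin{equation}\label{pt}
p'\beta_{b,c}(e\tau)=p(e)\,p'\beta_{b,c}(\tau)\ \mbox{ for }\tau\in I^2,\qquad p'\beta_{b,b}(\D_a^2)=-2v_b(a)^2.
\end{equation}

Suppose $A$ were of Witt type. Then $T(\D_a^2)$ is a multiplication operator, so $T(\D_a^2)\ad_h\in\U_2$ for all $h\in A$ by Lemma 2.4. Taking $s'_3$ gives $v_b(a)^2\lambda_b(h)=0$. So all $v_b$ vanish, a contradiction. This proves Claim 2.

From now on the roles of $A$ and $A'$ are symmetric. Let $\mathfrak d'$ be the ideal of $A'$ generated by the elements
$$\beta(e\tau)\tilde\beta(\tilde\tau)-\beta(\tau)\tilde\beta(e\tilde\tau),$$
where $e\in A$, $\tau,\tilde\tau\in I^2$, and $\beta,\tilde\beta$ run through the maps $\beta_{b,c}$. Define $\mathfrak d\subset A$ in the same way from $\phi^{-1}$. Let $N$ and $N'$ be the sums of all nil Jacobi ideals of $A$ and $A'$. They are nil Jacobi ideals.

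\claim{3} The elements $\beta_{b,c}(\tau)$ with $\tau\in I^2$ generate the unit ideal, and $\mathfrak d'\subset N'$.

By Claim 2 and (\ref{pt}), no maximal ideal contains all these elements, and every prime ideal contains $\mathfrak d'$. Let $h\in L$ act on $A\otimes A$ by $\ad_h\otimes1+1\otimes\ad_h$. This action preserves $I^2$, and by (\ref{jac}) and (\ref{xi}),
\begin{equation}\label{eq}
\begin{split}
h(e\tau)&=e\,h(\tau)+X_h(e)\tau,\\
\xi(h)\beta_{b,c}(\tau)&=\beta_{b,c}(h\tau)+\beta_{\xi(h)b,c}(\tau)+\beta_{b,\xi(h)c}(\tau).
\end{split}
\end{equation}
So $\mathfrak d'$ is stable under $\g'$. By Lemma 2.3(1) it is a nil Jacobi ideal. This proves Claim 3.

\claim{4} There is a Jacobi isomorphism $u\theta:A/N\to A'/N'$ such that
\begin{equation}\label{th}
\beta(e\tau)\equiv\theta(e)\beta(\tau),\qquad\phi(X)\theta=\theta X\quad\mbox{for}\quad e\in A,\ \tau\in I^2,\ X\in\g.
\end{equation}
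If $\mathfrak d=0$ and $\mathfrak d'=0$, the same holds with $N,N'$ replaced by $0$.

Choose a relation $\sum w_i\beta_i(\tau_i)=1$, and define $\theta:A\to A'/N'$ by $\theta(e)=\sum w_i\beta_i(e\tau_i)$. The first formula holds because $\mathfrak d'\subset N'$. With Claim 3 it shows that $\theta$ is a unital homomorphism. Applying $\xi(h)$ to this formula and using (\ref{eq}), we get $(\xi(h)\theta(e)-\theta(X_he))\beta(\tau)\equiv0$. This gives the second formula.

The ideal generated by $\theta(N)$ is therefore nil and stable under $\g'$, so it is zero. Thus $\theta$ is defined on $A/N$. In the same way $\phi^{-1}$ gives $\theta':A'/N'\to A/N$. By Lemma 2.3(2), $\theta'$ is the inverse of $\theta$. Identify the two algebras by $\theta$. Then the two brackets have the same Lie algebra $\g$ of derivations, and Lemma 2.3(3) supplies $u$. The argument with $0$ in place of $N,N'$ is the same. This proves Claim 4.

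For simple algebras $N=0$ and $N'=0$, so existence is now proved. The general case, which we also need for part (2), follows from the last claim and its analogue for $\phi^{-1}$.

\claim{5} $\mathfrak d'=0$.

Let $\OO$ be the localization of $A'$ at a maximal ideal, and let $p':\OO\to K$ be the residue map. The bracket of $A'$ extends to $\OO$. By (\ref{pt}) and (\ref{th}), the homomorphism of Claim 2 is $p=p'\theta$.

Put $C=\OO\otimes A$. Extend the bracket of $A$ and the map $\xi$ to $C$ by $\OO$-linearity. For $b\in A'$ put $\mu_b(f)=\xi(f)(b)$, so that $\mu_b:C\to\OO$. For $y\in C$, let $y\mu_b$ denote the functional $f\mapsto\mu_b(yf)$. Let $\mathfrak k$ be the ideal of all $y\in C$ with $\xi(yC)=0$.

Call $a\in A$ {\it generic} if $p\{a,c\}\ne0$ for some $c\in A$. The other elements form a proper subspace. In steps (a)--(c) we show that for generic $a$ there is $x\in\OO$ with $(a-x)^2\in\mathfrak k$.

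(a) Fix such $a$ and $c$. Let $b\in A'$ represent $\theta(c)$, and put $\mu=\mu_b$. By (\ref{th}), $\lambda_b(f)=p(X_fc)$ for $f\in L$. By Lemma 2.2(1) this holds for all $f\in A$. Hence $v_b(a)=p\{a,c\}\ne0$, so $\mu$ and $a\mu$ are independent modulo the maximal ideal. Choose $g\in C$ with $\mu(g)=0$ and $\mu(ag)=1$. By (\ref{Q}),
$$a^3\mu\otimes\mu-3a^2\mu\otimes a\mu+3a\mu\otimes a^2\mu-\mu\otimes a^3\mu=0.$$
Evaluating the second factor at $g$ shows that $a^2\mu\in\OO\mu+\OO a\mu$. Completing the square, we find $x,r\in\OO$ such that $y=a-x$ satisfies $y^2\mu=r\mu$. The displayed relation also holds with $y$ in place of $a$, and it then reads $4r(y\mu\otimes\mu-\mu\otimes y\mu)=0$. Thus
\begin{equation}\label{y2}
y^2\mu=0.
\end{equation}
It follows that $p'(x)=p(a)$ and that $\mu(y)$ is a unit. Moreover
$$\beta_{b,b}(\D_a^2)=-2\mu(y)^2,\qquad\beta_{b,b}(a\D_a^2)=x\,\beta_{b,b}(\D_a^2).$$
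So $x\equiv\theta(a)$ modulo $N'\OO$, by (\ref{th}). Since $\theta\{a,c\}=u\{\theta a,\theta c\}'$ and $N'$ is a Jacobi ideal, $\{x,b\}'$ is a unit of $\OO$.

(b) Let $\nu=\mu_{b'}$ for any $b'\in A'$. Polarizing (\ref{Q}) in $b$ and using (\ref{y2}), we get
$$y^3\nu\otimes\mu-3y^2\nu\otimes y\mu+3y\mu\otimes y^2\nu-\mu\otimes y^3\nu=0.$$
Evaluation of the second factor at $g$ gives $y^2\nu=r_0\mu+r_1y\mu$ with $r_0,r_1\in\OO$. Substituting this back gives $4r_0(y\mu\otimes\mu-\mu\otimes y\mu)=0$. Hence
\begin{equation}\label{y3}
y^2\nu=r_1\,y\mu,\qquad y^3\in\mathfrak k.
\end{equation}

(c) By (\ref{S}) there is $f\in S_a(A)$ with $p(f)\ne0$. All $a^if$ lie in $L$, so $\xi(a^if)=X'_{h_i}$ for some $h_i\in A'$. The operator
$$D_k=\sum_{i=0}^k\binom ki(-x)^{k-i}\,\ad_{h_i}$$
on $\OO$ has order at most 1, and its symbol is $\xi(y^kf)$. Each $\ad_{h_i}$ is a derivation of the bracket. So (\ref{jac}) gives, for $v,w\in\OO$,
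\begin{equation}\label{def}
D_k[v,w]'-[D_kv,w]'-[v,D_kw]'=k\bigl(X'_v(x)D_{k-1}w-X'_w(x)D_{k-1}v\bigr).
\end{equation}
By (\ref{y3}), $D_3$ and $D_4$ are multiplications by elements $c_3,c_4\in\OO$.

Take $k=4$ in (\ref{def}). The first-order symbol in both $v$ and $w$ gives $c_4\{\cdot,\cdot\}'=0$, so $c_4=0$. The symbol in $v$ then gives $c_3\{\cdot,x\}'=0$, so $c_3=0$. Now take $k=3$. The symbol in both variables gives
$$\{v,x\}'\,\xi(y^2f)(w)=\{w,x\}'\,\xi(y^2f)(v).$$
For $v=b$ the right side vanishes by (\ref{y2}), and $\{b,x\}'$ is a unit. Therefore $\xi(y^2f)=0$, and (\ref{y3}) gives $r_1\mu(yf)=0$. Since $p'\mu(yf)=v_b(a)p(f)\ne0$, we have $r_1=0$. As $b'$ was arbitrary, $y^2\in\mathfrak k$.

(d) For each generic $a$ fix such an element $x=x_a$, and put $y_a=a-x_a$. The generic elements span $A$. So every $e\in A$ is congruent modulo $\mathfrak k$ to an element of $\OO$ plus a nilpotent element. In particular, $e$ is invertible modulo $\mathfrak k$ if $p(e)\ne0$.

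Suppose $p\{a,c\}\ne0$, take $f$ as in (c), and let $g\in C$ be arbitrary. Both $y_a^2f\in\OO\otimes L$ and $y_c^2g$ lie in $\ker\xi$. By (\ref{xi}) so does their bracket: if $\sum r_i\delta_i=0$ and $\sum r'_j\delta'_j=0$ for derivations $\delta_i,\delta'_j$ of $\OO$, then $\sum r_ir'_j[\delta_i,\delta'_j]=0$. On the other hand,
$$[y_a^2f,y_c^2g]\equiv4y_ay_c\{a,c\}fg\quad\mbox{modulo}\quad y_a^2C+y_c^2C.$$
Since $\{a,c\}f$ is invertible modulo $\mathfrak k$, it follows that $y_ay_c\in\mathfrak k$.

(e) Let $a$ be generic. The elements $c$ with $p\{a,c\}\ne0$ span $A$, and $cy_a\equiv x_cy_a$ modulo $\mathfrak k$ for these $c$. So there is a linear map $\vartheta_a:A\to\OO$ with $ey_a\equiv\vartheta_a(e)y_a$ for all $e\in A$. It is unique, because $\mu(y_a)$ is a unit for the functional $\mu$ of step (a).

For generic $a$ and $a'$, the maps $\vartheta_a$ and $\vartheta_{a'}$ agree on all $c$ with $p\{a,c\}\ne0\ne p\{a',c\}$, and these elements span $A$. Hence $\vartheta=\vartheta_a$ does not depend on $a$, and $\vartheta(a)=x_a$. By linearity,
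$$(a-\vartheta(a))(e-\vartheta(e))\in\mathfrak k\quad\mbox{for all}\quad a,e\in A.$$
As in (\ref{pt}), this gives $\beta(e\tau)=\vartheta(e)\beta(\tau)$ in $\OO$ for $\tau\in I^2$. So $\mathfrak d'\OO=0$ at every maximal ideal, which proves Claim 5.

It remains to prove uniqueness. Suppose a Jacobi automorphism $u\theta$ induces the identity on $\g$. Then $\theta=1$ by Lemma 2.3(2). So $(u-1)L\subset Z$, and $u=1$ by Lemma 2.2(2).\qed

\noindent{\it Proof of Theorem 1.1}(2). Let $d\in\Der\g$. The Jacobi algebra $A[\epsilon]$, where $\epsilon^2=0$, is of the same type as $A$, and $\g(A[\epsilon])=\g\oplus\epsilon\g$. By (1), the automorphism $\phi=1+\epsilon d$ is induced by a Jacobi automorphism $u\theta$.

From $\phi(\epsilon X)=\epsilon\phi(X)$ we get $(\theta(\epsilon)-\epsilon)\phi(X)=0$ for all $X$. Hence $\theta(\epsilon)=\epsilon$. Modulo $\epsilon$, the map $u\theta$ induces the identity on $\g$, so it is the identity by uniqueness. Thus $u=1+\epsilon c$ and $\theta=1+\epsilon\delta$, and $\delta+c$ is a Jacobi derivation inducing $d$. It is unique by Lemmas 2.2(2) and 2.4.\qed

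\noindent{\it Proof of Theorem 1.1}(3). Since $\U_1\ne0$ acts faithfully, $\g$ is not abelian. Let $U\subset L$ be the inverse image of a nonzero ideal of $\g$. Then $\U_2U\subset U$. If $A$ is of Witt type, Lemma 2.4 shows that $U$ is a Jacobi ideal, so $U=A$.

Let $A$ be nonsingular. The elements $X_h(a)$ with $h\in U$ and $a\in A$ generate a nonzero ideal stable under $\g$. By Lemma 2.3(1) it is the unit ideal. Then Lemma 2.1(1) shows that the elements $X_h(a)\,da$ generate the module $\Omega_A$.

Since $S_{ab}(c)=S_a(bc)+S_b(ac)$, the rule $c\,da\mapsto S_a(c)$ defines a linear map of $\Omega_A$ onto $L$. (For Poisson algebras this is the Koszul--Brylinski differential.) It sends $cX_h(a)\,da$ to $S_acR_a(h)$, which lies in $U$ by (\ref{T}) and Lemma 2.2(4). Thus $U=L$.\qed

\noindent{\bf Remark 3.1}. The hypotheses cannot be dropped. In the first two examples $[f,g]=fg'-gf'$, the algebra $A$ is simple, and $f\mapsto X_f$ is injective.

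(i) In characteristic 3, take $A=\F[t]/(t^3)$. Then $\g\cong A$ has the automorphism $1\leftrightarrow t^2$, $t\mapsto-t$. It sends $1$ to a nonunit, so it is not of the form $u\theta$.

(ii) In characteristic 2, take $A=\F(t)$. Then $\g\cong\F(t^2)$ is abelian. A linear automorphism that fixes $1$ and $t^2$ and moves $t^4$ is not of the form $u\theta$.

(iii) Even in characteristic 0, it is not enough that the $X_f(a)$ generate the unit ideal. Take $A=\F[t,z]/(z^2)$ with
$$[f,g]=fg_t-gf_t+3z(f_tg_z-f_zg_t).$$
Then $\g\cong A$ is the semidirect product of the vector fields on the line with the quadratic differentials. The classical cocycle $f\mapsto f'''$ gives the automorphism $f_0+f_1z\mapsto f_0+(f_1+f_0''')z$. It fixes $1$ and $t$ but not $t^3$, so it is not of the form $u\theta$.

\section{Derivations of $\B$}

From now on $\F$ has characteristic 0 and $A=A(\G,W)$. By (\ref{hyp}), $\G$ is Zariski dense in $V$. The common kernel of the $\ptl_p$ in $\PP$ is $\F$. Put $\T=\bigoplus_pA\ptl_p$. All $X_f$ lie in $\T$, and
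$$X_{x^\alpha}-x^\alpha E=x^\alpha\sum_ix^{\sigma_i}(\alpha_{2i-1}\ptl_{2i}-\alpha_{2i}\ptl_{2i-1}).$$
Since $\G$ spans $V$, the $X_f$ generate $\T$ as an $A$-module.

A nonzero Jacobi ideal is therefore stable under all $\ptl_p$. So it contains a common eigenvector $x^\alpha$ of these operators, which is a unit. Hence $A$ is simple, and $\B$ is a simple Lie algebra by Theorem 1.1(3).

We define three kinds of Jacobi derivations. For $\mu\in\Hom(\G,\F)$ with all $\mu(\sigma_i)=0$, and for $\nu\in W^*$, define derivations of the associative algebra $A$ by
$$d_\mu(x^\alpha)=\mu(\alpha)x^\alpha,\quad d_\mu(t_w)=0;\qquad\ptl_\nu(x^\alpha)=0,\quad\ptl_\nu(t_w)=\nu(w).$$
They commute with the $\ptl_p$ and kill the $x^{\sigma_i}$, so they preserve (\ref{xu}). For $v\in V$ put
$$\bar d_v(f)=x^{\rho_n}\{t_v,x^{-\rho_n}f\}_\PP\ \mbox{ if }\rho_n\in\G,\qquad\bar d_v=0\ \mbox{ otherwise}.$$

\stm{Theorem 4.1}{$\Der\B$ is spanned by the derivations induced by $\ad_f$ $(f\in A)$, $d_\mu$, $\ptl_\nu$ and $\bar d_v$.}

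\pf By Theorem 1.1(2) it suffices to consider a Jacobi derivation $D=\delta+c$. Since $[\delta,X_f]=X_{Df}$, we have $[\delta,\T]\subset\T$.

Extend $\sigma_1,\dots,\sigma_{n-1}$ to a basis of $V$ contained in $\G$. Choose $\delta_0\in\T$ so that $\delta_1=\delta-\delta_0$ kills $x^\alpha$ for every $\alpha$ in this basis. Then $[\ptl_p,\delta_1]\in\T$ also kills these elements, and so it is zero. Hence all $x^{-\alpha}\delta_1(x^\alpha)$ and $\delta_1(t_w)$ are constants, that is, $\delta_1=d_\mu+\ptl_\nu$. We may thus assume $\delta\in\T$.

The operator $x^{-\rho_n}Dx^{\rho_n}=\delta+c'$, where $c'\in A$, is a derivation of $\{\cdot,\cdot\}_\PP$ on $M=x^{-\rho_n}A$. The derivation rule, evaluated on $x^\alpha,x^\beta$, is polynomial in $\alpha,\beta$. By Zariski density it therefore holds on all of $\PP$. Taking one argument equal to 1 gives $c'\in\F$. The derivation $\sum_i\ptl_{2i-1}$ has the form $d_\mu+\ptl_\nu$ and has $c'=1$. Subtracting a multiple of it, we may assume $c'=0$.

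Now write
$$\delta=\sum_ix^{\rho_i}(\eta_{2i-1}\ptl_{2i}-\eta_{2i}\ptl_{2i-1})\quad\mbox{with}\quad\eta_p\in M.$$
As usual for a nondegenerate Poisson bracket, $\delta$ preserves the bracket exactly when $\ptl_p\eta_q=\ptl_q\eta_p$ for all $p,q$. We solve $\ptl_ph=\eta_p$ separately in each component $x^\alpha\Sym(W)$ of $M$.

If $\alpha\ne0$, some $\ptl_p$ is invertible on this component, and $h=\ptl_p^{-1}\eta_p$ is a solution. The component $\alpha=0$ occurs only if $\rho_n\in\G$. There the Poincar\'e lemma gives a solution $h\in\Sym(V)$. If a linear combination $\ptl$ of the $\ptl_p$ kills $\Sym(W)$, then $\ptl_p\ptl h=\ptl\eta_p=0$ for all $p$, so $\ptl h$ is constant. Hence $h\in\Sym(W)+t_v$ for some $v\in V$.

Altogether $\delta=\{h,\cdot\}_\PP$, and $D=\ad_f+\bar d_v$ for some $f\in A$ and $v\in V$.\qed

\section{Structure of $\B$}

Put $V_i=\F1_{[2i-1]}+\F1_{[2i]}$ and $\omega_i(\alpha,\beta)=\alpha_{2i-1}\beta_{2i}-\alpha_{2i}\beta_{2i-1}$. Then
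\begin{equation}\label{mon}
[x^\alpha,x^\beta]=\sum_{i=1}^n\omega_i(\alpha-\rho_n,\beta-\rho_n)\,x^{\alpha+\beta+\sigma_i}.
\end{equation}
Let $G_n$ be the group of all $g\in GL(V)$ for which there is a permutation $\pi$ with
$$gV_i=V_{\pi(i)},\qquad g\rho_i=\rho_{\pi(i)}\quad\mbox{for}\quad i=1,\dots,n.$$
For $g\in G_n$ define $b_i\in\F^\times$ by $\omega_{\pi(i)}(g\alpha,g\beta)=b_i\,\omega_i(\alpha,\beta)$.

\stm{Theorem 5.1}{Algebras of Xu type of different ranks are not isomorphic. In rank $2n$, the isomorphisms $\B(\G,W)\to\B(\G',W')$ correspond bijectively to the triples
$$(g,\chi,\nu)\in G_n\times\Hom(\G,\F^\times)\times W^*$$
such that $g\G=\G'$, $gW=W'$ and $\chi(\sigma_i)=b_i/b_n$ for all $i$. Such a triple gives the isomorphism induced by $u\theta$, where
\begin{equation}\label{iso}
\theta(x^\alpha)=\chi(\alpha)x^{g\alpha},\qquad\theta(t_w)=t_{gw}+\nu(w),\qquad u=b_n^{-1}x^{-\sigma_{\pi(n)}}.
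\end{equation}}

\pf ``$\Leftarrow$'': Define $\psi=u\theta$ by (\ref{iso}). By (\ref{mon}), the skew-symmetric map
$$\Xi(f,h)=\psi^{-1}[\psi f,\psi h]'-[f,h]$$
vanishes on all pairs $(x^\alpha,x^\beta)$. We have $\theta^{-1}\ptl_q\theta=\sum_pg_{qp}\ptl_p$, so $\Xi(f,\cdot)\in\T+A$ for every $f$. An element of $\T+A$ that kills all $x^\beta$ is zero. Hence $\Xi(x^\alpha,\cdot)=0$, and then $\Xi=0$ by skew-symmetry. Thus $\psi$ is a Jacobi isomorphism. Distinct triples give distinct isomorphisms, by the uniqueness in Theorem 1.1(1).

``$\Rightarrow$'': By Theorem 1.1(1), a given isomorphism is induced by a Jacobi isomorphism $u\theta$. Since $\G$ is torsion-free, the units of $A$ are the nonzero multiples of the $x^\alpha$, and likewise for $A'$. So
$$\theta(x^\alpha)=\chi(\alpha)x^{g\alpha},\qquad u=cx^\gamma,$$
for a character $\chi$, a group isomorphism $g:\G\to\G'$, and some $c\in\F^\times$, $\gamma\in\G'$.

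From $X'_{u\theta(f)}=\theta X_f\theta^{-1}$ we get $\theta\T\theta^{-1}=\T'$. Thus the ranks are equal. Write $\theta^{-1}\ptl_q\theta=\sum_pg_{qp}\ptl_p$ with $g_{qp}\in A$. Applying this to $x^\alpha$ gives $(g\alpha)_q=\sum_pg_{qp}\alpha_p$. Since $\G$ and $\G'$ span $V$, all $g_{qp}$ lie in $\F$, and $g$ extends to an element of $GL(V)$. Next, $\theta(t_w)-t_{gw}$ is killed by all $\ptl_q$, so it is a constant $\nu(w)$. Hence $gW\subset W'$, and equality holds by symmetry.

Apply $u\theta$ to (\ref{mon}) and cancel the common factor. This gives
$$\sum_i\chi(\sigma_i)\,\omega_i(\alpha-\rho_n,\beta-\rho_n)\,x^{g\sigma_i}=c\sum_j\omega_j(g\alpha+\gamma-\rho_n,\,g\beta+\gamma-\rho_n)\,x^{\gamma+\sigma_j}.$$
By density the identity holds for all $\alpha,\beta\in V$. So $g\sigma_i=\gamma+\sigma_{\pi(i)}$ for some permutation $\pi$, and the corresponding coefficients agree.

Taking $\alpha=\rho_n$ shows that $g\rho_n+\gamma-\rho_n$ lies in the radical of every $\omega_j$. Thus $\gamma=\rho_n-g\rho_n$. It follows that
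$$g\rho_i=\rho_{\pi(i)},\qquad\chi(\sigma_i)\,\omega_i(\alpha,\beta)=c\,\omega_{\pi(i)}(g\alpha,g\beta).$$
The plane $V_i$ is the common radical of the $\omega_j$ with $j\ne i$, so $gV_i=V_{\pi(i)}$. Hence $g\in G_n$ and $\chi(\sigma_i)=cb_i$. Since $\sigma_n=0$, we have $c=b_n^{-1}$. Finally $\gamma=-\sigma_{\pi(n)}$, and we obtain (\ref{iso}).\qed

Taking $(\G',W')=(\G,W)$ gives the automorphism group of $\B$.

Let $\mathcal S_n$ be the set of pairs $(\G,W)$ satisfying (\ref{hyp}). The group $G_n$ acts on it. Suppose $\F$ is algebraically closed. Then $\F^\times$ is divisible, and $\sigma_1,\dots,\sigma_{n-1}$ are independent, so a character $\chi$ as in Theorem 5.1 exists for every $g$. We obtain the structure space in all ranks.

\stm{Theorem 5.2}{Over an algebraically closed field of characteristic $0$, the map $(\G,W)\mapsto\B(\G,W)$ induces a bijection from the disjoint union of the orbit spaces $\mathcal S_n/G_n$, $n\ge1$, onto the set of isomorphism classes of Lie algebras of Xu type.}

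For $n=2$, the conditions on the polynomial variables in [S1, Theorem 3.2] amount to $gW=W'$. The elements of $G_2$ that exchange the two planes identify the parameters $(m_1,m_2,m_3,m_4)$ and $(m_3,m_4,m_1,m_2)$ of [S1]. This identification should also be made in the set $\mathcal M$ of [S1, Theorem 3.3].

\section*{References}
\small
\begin{description}\itemsep0pt
\item[{[AA]}] Alahmadi, A. and Alsulami, H.: Simplicity of Lie algebras of Poisson brackets, arXiv:1905.13571
\item[{[B]}] Bre\v sar, M.: Functional identities and their applications, arXiv:2302.10451
\item[{[BF]}] Billig, Y. and Futorny, V.: Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. {\bf720}, 199--216 (2016)
\item[{[BRT]}] Bisht, P., Rani, S. and Tantubay, S.: Automorphism groups and derivation algebras of Hamiltonian Lie algebras, arXiv:2603.11651
\item[{[G]}] Grabowski, J.: Local Lie algebra determines base manifold, arXiv:math/0506565
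\item[{[J]}] Jordan, D. A.: On the simplicity of Lie algebras of derivations of commutative algebras, J. Algebra {\bf228}, 580--585 (2000)
\item[{[S1]}] Su, Y.: Derivations and structure of the Lie algebras of Xu type, Manuscripta Math. {\bf105}, 483--500 (2001)
\item[{[S2]}] Su, Y.: Poisson brackets and structure of nongraded Hamiltonian Lie algebras related to locally-finite derivations, arXiv:math/0304073
\item[{[S3]}] Su, Y.: Structure of a new class of non-graded infinite dimensional simple Lie algebras, J. Algebra {\bf267}, 542--558 (2003)
\item[{[Sk1]}] Skryabin, S. M.: The regular Lie rings of derivations of commutative rings (Russian), VINITI preprint (1987); see the account in [G, Section 1]
\item[{[Sk2]}] Skryabin, S. M.: Isomorphisms and derivations of modular Lie algebras of Cartan type, Russian Math. Surveys {\bf42}:6, 245--246 (1987)
\item[{[Sk3]}] Skryabin, S. M.: An algebraic approach to the Lie algebras of Cartan type, Comm. Algebra {\bf21}, 1229--1336 (1993)
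\item[{[SZ]}] Su, Y. and Zhou, J.: Structure of the Lie algebras related to those of Block, Comm. Algebra {\bf30}, 3205--3226 (2002)
\item[{[X]}] Xu, X.: Generalizations of the Block algebras, Manuscripta Math. {\bf100}, 489--518 (1999)
\end{description}
\end{document}
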